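\documentclass[10pt,journal,compsoc]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Memory Efficient Minimization of Multi-label Submodular MRFs of Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\IEEEtitleabstractindextext{%
\begin{abstract}
A pairwise submodular Markov Random Field (MRF) with $\ell$ ordered labels can be minimized exactly while storing $\calO(\ell)$ numbers per edge. For terms of higher order, however, there is in general no graph to cut, and the known general polynomial time algorithms need both memory and time at least quadratic in $n\ell$, where $n$ is the number of variables. In this paper, we show that far less suffices for every submodular energy that can be evaluated. We first prove that a submodular set function on $N$ elements, with integer values bounded by $R$, can be minimized in strongly polynomial time with $\calO(N\log N+\log R)$ bits. This is within a logarithmic factor of the size of one query and its answer. We then minimize any multi-label submodular energy in time nearly linear in $\ell$ and polynomial in $n$ and $\log R$, using $\calO(n\ell^{\gamma})$ words for any fixed $\gamma>0$. Finally, strongly polynomial time remains possible with $\calO((n^{1+\gamma}+\log R)\log\ell)$ bits, which is little more than the size of the labeling itself.
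\end{abstract}}

\maketitle
\IEEEdisplaynontitleabstractindextext

\section{Introduction}

Ajanthan, Hartley and Salzmann~\cite{memf} showed that the Ishikawa graph~\cite{ishikawa,schlesinger} of a pairwise submodular MRF can be cut without being stored. For an MRF with $n$ variables, edge set $\calE$ and $\ell$ labels, their MEMF algorithm keeps $\calO(|\calE|\ell)$ numbers instead of $\calO(|\calE|\ell^2)$, and one version of it runs in $\calO(n|\calE|^2\ell^6)$ time. On their example of a one-megapixel image with 256 labels, the memory drops from about 1000~GB to 4~GB. The labeling being sought, however, takes only 1~MB. Moreover, terms of higher order need not be representable by any graph~\cite{zivny}. One must then turn to general submodular function minimization on about $n\ell$ elements, for which all the polynomial time algorithms that we know of use at least quadratic memory.

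In this paper, we ask how much memory exact minimization really needs, and what saving it costs in time. We assume only that the energy is submodular, can be evaluated, and takes integer values in $[-R,R]$. We obtain the following deterministic algorithms, where $\gamma>0$ is any constant.
\begin{enumerate}
\item A submodular set function on $N$ elements can be minimized in strongly polynomial time with $\calO(N\log N+\log R)$ bits (Theorem~\ref{thm:poly}).
\item A multi-label submodular energy can be minimized in time $\ell\cdot\mathrm{poly}(n,\log\ell,\log R)$ with $\calO(n\ell^{\gamma})$ words (Theorems~\ref{thm:eff} and~\ref{thm:fast}).
\item It can also be minimized in strongly polynomial time with $\calO((n^{1+\gamma}+\log R)\log\ell)$ bits (Theorem~\ref{thm:small}).
\end{enumerate}

Each result is close to a natural limit. A query to a set function and its answer already occupy $N+\log R$ bits, and a labeling occupies $n\log\ell$ bits. Furthermore, every function of one variable is submodular, so $\ell$ evaluations are necessary. To our knowledge, the previous bounds for general energies are either at least quadratic in $\ell$, exponential in $n$, or polynomial in $R$ (see Sec.~\ref{sec:rel}). As a by-product, we obtain the optimal dependence on the accuracy, up to logarithms, for continuous submodular minimization.

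These are results on complexity. The degrees of our polynomials in $n$ are large, and we report no experiments. For pairwise problems that fit in memory, max-flow remains the method to use.

\section{Preliminaries}

Let $\calV=\{1,\dots,n\}$ and $\calL=\{0,\dots,\ell-1\}$, with $n,\ell\ge2$. An energy $E:\calL^{\calV}\to\mathbb{Z}$ is \textit{submodular} if
\begin{equation}
E(x\wedge y)+E(x\vee y)\le E(x)+E(y)
\end{equation}
for all labelings $x,y$, where $\wedge$ and $\vee$ are the componentwise minimum and maximum. Any sum of submodular terms, of any order, has this property. The case $\ell=2$ is that of set functions.

We are given a bound $R\ge2$ on $|E|$ and a routine that evaluates $E$. As with the potentials in~\cite{memf}, the storage of this routine is not counted. A \textit{word} has $\calO(\log(n\ell R))$ bits. An \textit{operation} is an evaluation, or an arithmetic step or comparison on words. An algorithm is \textit{strongly polynomial} if its number of operations is polynomial in $n$ and $\ell$, independently of $R$. The notation $\tO$ hides powers of $\log(n\ell R)$, and $[K]=\{1,\dots,K\}$.

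The \textit{excess} of a labeling is $e(x)=E(x)-\min E$, and similarly for sets. Since $e$ is non-negative and submodular,
\begin{equation}\label{eqn:sub}
\max\{e(x\wedge y),\,e(x\vee y)\}\le e(x)+e(y)\ .
\end{equation}

\subsection{The Ishikawa Encoding}

Following~\cite{ishikawa}, we encode a labeling $x$ by the set of nodes $U_{i:\lambda}$ with $1\le\lambda\le x_i$. The set $\Omega$ of all nodes has size $N=n(\ell-1)$ and consists of one column per variable. Sets that do not encode a labeling are handled by a standard penalty~\cite{schrijver,shanu}. We state it for a \textit{box} $[u,v]=\{x\mid u\le x\le v\}$, whose nodes are the $U_{i:\lambda}$ with $u_i<\lambda\le v_i$.

\begin{lem}\label{lem:ext}
Let $E'$ be submodular on $[u,v]$, with $|E'|\le R'$. For a set $X$ of nodes of the box, let $x(X)_i$ be the largest $\lambda$ with $U_{i:\lambda}\in X$, or $u_i$ if there is none. Then
\[
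F(X)=E'(x(X))+2R'\bigl(\|x(X)-u\|_1-|X|\bigr)
\]
is submodular. Moreover $F(X)\ge E'(x(X))$, with equality when $X$ encodes a labeling.
\end{lem}
\begin{proof}
The function $E'(x)+2R'\|x-u\|_1$ is submodular and non-decreasing on the box. Since $x(X\cup Y)=x(X)\vee x(Y)$ and $x(X\cap Y)\le x(X)\wedge x(Y)$, its composition with $x(\cdot)$ is submodular. The remaining term is modular. The last claim holds because $\|x(X)-u\|_1-|X|$ counts the missing nodes.
\end{proof}

\subsection{Greedy Vectors}

Let $f$ be a submodular set function on $[K]$ with $f(\emptyset)=0$, and let $\pi$ be an ordering of $[K]$. Write $Y_j$ for the set of its first $j$ elements. The \textit{greedy vector} of $\pi$ is given by $s_{\pi_j}=f(Y_j)-f(Y_{j-1})$. Edmonds~\cite{edmonds} showed that
\begin{equation}\label{eqn:greedy}
s(X):=\textstyle\sum_{p\in X}s_p\le f(X)\quad\forall X\subseteq[K]\ ,
\end{equation}
and equality clearly holds for every $Y_j$. These vectors are subgradients of the Lov\'asz extension~\cite{lovasz}.

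\subsection{Our Idea}

Exact algorithms spend their memory on a dual solution, such as a flow or a list of greedy vectors, and on a graph of implications between the elements. We store neither. Instead, we keep a single chain of nearly optimal sets.

Subgradient methods need only linear memory, but their error is proportional to the range of the function. We show that a chain removes this defect. The prefix sums of any greedy vector can deviate from the values on the chain in one direction only. Consequently, if the query point is tilted slightly along the chain, a very large greedy vector always gives a very strong separating hyperplane, and can safely be scaled down. The error then depends only on the quality of the chain, however large the function is elsewhere.

This lets us test any implication on demand, and a depth-first search turns these tests into a chain that is twice as good. For increased efficiency, we then order the chain so that all good labelings have short descriptions in terms of it. Finally, we reduce the memory further by treating the labels one digit at a time.

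\section{Memory Efficient Chain Encoding}\label{sec:chain}

We begin with the object that replaces the flow, and show that it suffices for finding an approximate minimizer of a submodular set function $F$ on $\Omega$.

\begin{dfn}
A \textit{chain} is a sequence $C_0\subsetneq\dots\subsetneq C_K$ of subsets of $\Omega$. Its \textit{blocks} are the sets $C_k\setminus C_{k-1}$. A set is \textit{aligned} if it is the union of $C_0$ and some blocks, and we identify it with the set $X\subseteq[K]$ of their indices. For $k\in[K]$, let
\[
a(X)_k=\mathbf{1}[k\in X]-\mathbf{1}[k+1\in X]\ .
\]
We call $\|a(X)\|_1$ the number of \textit{breaks} of $X$.
\end{dfn}

A chain is stored as one index per element. Restricting $F$ to the aligned sets gives a submodular function $f$ on $[K]$, and the prefixes $[k]$ are the sets of the chain. In this section, we subtract a constant so that $f(\emptyset)=0$, and write $c_k=f([k])$.

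For $\alpha\in\mathbb{R}^K$, let $z_p(\alpha)=\sum_{k\ge p}\alpha_k$. Thus $z(a(X))$ is the indicator vector of $X$. Let $\pi(\alpha)$ list $[K]$ by decreasing $z_p(\alpha)$, with ties broken by increasing index.

\begin{dfn}
Let $s$ be the greedy vector of $\pi(\alpha)$. The \textit{deficit} at $\alpha$ is the vector $\phi(\alpha)$ with entries $\phi_k=c_k-s([k])$.
\end{dfn}

\begin{lem}\label{lem:def}
Let $\phi=\phi(\alpha)$, $z=z(\alpha)$ and $\pi=\pi(\alpha)$.
\begin{enumerate}
\item $\phi\ge0$, and $\ip{c-\theta\phi}{a(X)}\le f(X)$ for all $X$ and all $\theta\in[0,1]$.
\item $\ip{c-\phi}{\alpha}=\sum_{j=0}^K\lambda_jf(Y_j)$, where $\lambda_0=1-\max z$, $\lambda_K=\min z$, the other $\lambda_j$ are non-negative, and $\sum_j\lambda_j=1$.
\item $\ip{\phi}{\alpha}\le0$.
\end{enumerate}
\end{lem}
\begin{proof}
If a vector $r$ has prefix sums $S_k=r([k])$, then $\ip{S}{a(X)}=r(X)$. Now $c-\phi$ and $c$ are the prefix sums of the greedy vectors of $\pi$ and of the natural order. Hence the first claim follows from Eq.~\ref{eqn:greedy}.

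With $\lambda_j=z_{\pi_j}-z_{\pi_{j+1}}$ for $0<j<K$, we also have $\ip{S}{\alpha}=\ip{r}{z}=\sum_j\lambda_jr(Y_j)$. Taking $S=c-\phi$ gives the second claim. Taking $S=c$ gives $\ip{c}{\alpha}\le\sum_j\lambda_jf(Y_j)$, because Eq.~\ref{eqn:greedy} is tight for $\emptyset$ and $[K]$. This is the third claim.
\end{proof}

\begin{dfn}
Fix $M>0$ and $0<\eps\le1$. A \textit{tilt} of strength $\kappa\in(0,\eps/8]$ at $\alpha$ is a vector $\beta\ge0$ with $\|\beta\|_1\le\eps/8$ such that $\phi=\phi(\alpha+\beta)$ satisfies
\[
\|\phi\|_\infty\le M\quad\text{or}\quad\ip{\phi}{\beta}\ge\kappa\|\phi\|_\infty\ .
\]
\end{dfn}

Since $\phi\ge0$, the \textit{uniform tilt} $\beta_k=\eps/(8K)$ always has strength $\eps/(8K)$. The following theorem is the basis of all our algorithms.

\begin{thm}\label{thm:core}
Suppose that $f([k])\le\min f+M$ for $k=0,\dots,K$, and that tilts of strength $\kappa$ are available. For any integer $D\ge1$, we can find a set $Y$ such that
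\[
f(Y)\le f(X)+\eps M
\]
for every $X$ with at most $D$ breaks, in
\[
T=\calO\bigl(D^4\kappa^{-2}\eps^{-2}\log 2K\bigr)
\]
rounds. A round uses at most one tilt, $\calO(K)$ further evaluations, and $K\cdot\mathrm{polylog}(KT)$ other operations.
\end{thm}

No bound is assumed on $f$ away from the chain. The idea is to run multiplicative weights on $\alpha$, with loss vectors that stay bounded even when the deficit does not. We call the resulting procedure the \textit{solver}.

\begin{proof}
Scale $f$ so that $M=1$. Then $|c_k|\le1$. Put $\eta=\eps/8$ and $\rho=D/\kappa\ge8$. The solver keeps the best set $Y$ seen so far, initially $\emptyset$, and its value $\nu\le0$. Suppose that some $X$ with at most $D$ breaks still has $f(X)<\nu-\eps$ at the end, and therefore in every round.

We first show that, given $\alpha$ with $\|\alpha\|_1\le D$, we can compute without knowing $X$ a vector $t$ with
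\begin{equation}\label{eqn:margin}
\|t\|_\infty\le2\rho\ ,\qquad\ip{t}{\alpha-a(X)}\ge\eps/2\ .
\end{equation}

\textit{Case 1: some $z_p(\alpha)$ lies outside $[-\eta,1+\eta]$.} Let $t_k=0$ for $k<p$. For $k\ge p$, let $t_k=4$ if $z_p>1$, and $t_k=-4$ otherwise. Then $\ip{t}{\alpha-a(X)}=4|z_p-\mathbf{1}[p\in X]|\ge\eps/2$.

Otherwise, we compute a tilt $\beta$ and $\phi=\phi(\alpha+\beta)$, and update $Y$ with the sets $Y_0,\dots,Y_K$ of $\pi(\alpha+\beta)$. We set $t=c-\theta\phi$, where $\theta=\min\{1,\rho/\|\phi\|_\infty\}$. Then $\|t\|_\infty\le1+\rho$, and $\ip{t}{a(X)}\le f(X)<\nu-\eps$ by Lemma~\ref{lem:def}. It remains to show that $\ip{t}{\alpha}\ge\nu-\eps/2$.

\textit{Case 2: $\|\phi\|_\infty\le\rho$.} Here $\theta=1$. The entries of $z(\alpha+\beta)$ lie in $[-\eta,1+2\eta]$, so Lemma~\ref{lem:def} applies at $\alpha+\beta$ with $\lambda_0\ge-2\eta$ and $\lambda_K\ge-\eta$. All the differences $f(Y_j)-\nu$ are non-negative. For $j=0$ and $j=K$ they are at most 1, since $\emptyset$ and $[K]$ belong to the chain. Therefore
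\[
\ip{t}{\alpha+\beta}=\nu+\textstyle\sum_j\lambda_j(f(Y_j)-\nu)\ge\nu-3\eta\ .
\]
As $\ip{t}{\beta}\le\ip{c}{\beta}\le\eta$, we get $\ip{t}{\alpha}\ge\nu-\eps/2$.

\textit{Case 3: $\|\phi\|_\infty>\rho$.} By Lemma~\ref{lem:def} and the definition of a tilt, $\ip{\phi}{\alpha}\le-\ip{\phi}{\beta}\le-\kappa\|\phi\|_\infty$. Therefore
\[
\ip{t}{\alpha}\ge-D+\rho\kappa=0\ge\nu\ .
\]
This proves Eq.~\ref{eqn:margin}.

We now use the regret bound for exponential weights~\cite[Theorem~2.2]{cbl}. Consider $m$ experts with arbitrary losses in $[-G,G]$, weighted proportionally to $\exp(-\xi\cdot\text{past loss})$. Over $T$ rounds, the total weighted loss exceeds that of any expert by at most $(\ln m)/\xi+\xi TG^2/2$.

Our experts are the $2K$ signed unit vectors multiplied by $D$, so $a(X)$ lies in their convex hull. Let $\bar\alpha$ be their weighted mean. In each round we take a rational $\alpha$ with $\|\alpha\|_1\le D$ and $\|\alpha-\bar\alpha\|_1\le\eps/(16\rho)$. We compute $t$, and round its entries toward zero to multiples of $\eps/(16D)$, obtaining $\tilde t$. The loss of an expert is its inner product with $\tilde t$. Each of the two roundings costs at most $\eps/8$ in Eq.~\ref{eqn:margin}, so
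\[
\ip{\tilde t}{\bar\alpha-a(X)}\ge\eps/4
\]
in every round. With $G=2\rho D$ and $\xi=\eps/(4G^2)$, the regret bound gives $T\le32G^2\eps^{-2}\ln 2K$. Running for more rounds than this yields a contradiction.
\end{proof}

\subsection{Storage}\label{sec:store}

Between rounds, the solver keeps only $Y$, $\nu$ and the sum of the past vectors $\tilde t$. The entries of this sum are multiples of $\eps/(16D)$ of size at most $2\rho T$, and so take $\calO(\log KT)$ bits each. The same precision suffices for $\alpha$, whose entries we compute one at a time after subtracting the largest exponent.

With the uniform tilt, even $\phi$ need not be stored. Given the ordering, each entry of the greedy vector takes two evaluations, so $\phi_1,\phi_2,\dots$ can be generated in turn. One pass finds $\|\phi\|_\infty$. A second pass finds the entries of $\tilde t$, each by a binary search with $\calO(\log KT)$ comparisons. The solver thus uses $\calO(K\log KT)$ bits, together with a constant number of words for function values.

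\section{Polynomial Time Memory Efficient Minimization}\label{sec:poly}

Let $F$ be any integer-valued submodular function on a set $\Omega$ of $N\ge2$ elements. Our algorithm works in phases. It maintains a chain and a number $M$ such that
\begin{equation}\label{eqn:inv}
\text{every minimizer is aligned, and } e(C_k)\le M\ \ \forall k\ .
\end{equation}

Let $\omega=\max_kF(C_k)-\min_kF(C_k)$. By Lemma~\ref{lem:def} with $\theta=0$, every aligned set has value at least $F(C_0)-K\omega$. Hence, if the minimizers are aligned,
\begin{equation}\label{eqn:omega}
\omega\le\max_ke(C_k)\le(N+1)\,\omega\ .
\end{equation}
We may therefore start from any maximal chain from $\emptyset$ to $\Omega$, with $M=(N+1)\omega$, and stop as soon as $\omega=0$.

\subsection{Finding Implications}\label{sec:impl}

Let $f$ be the restriction of $F$ to the aligned sets, and put $\delta=M/(N+2)^2$. We add an index $0$ that belongs to every set, and an index $K+1$ that belongs to none. For distinct $p\in\{0,\dots,K\}$ and $q\in\{1,\dots,K+1\}$, let
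\[
f_{pq}(X)=f(X)+3\delta\bigl(\mathbf{1}[p\notin X]+\mathbf{1}[q\in X]\bigr)\ .
\]
This function is submodular, and its values on the chain exceed its minimum by at most $M+6\delta\le2M$. We run the solver with the bound $2M$, with $D=K$, $\eps=\delta/(2M)$ and the uniform tilt. It returns a set $Y_{pq}$ with $f_{pq}(Y_{pq})\le\min f_{pq}+\delta$. In the same way, we obtain a value $\hat f$ with $\min f\le\hat f\le\min f+\delta$.

\begin{dfn}
The \textit{implication graph} on $\{0,\dots,K+1\}$ has an arc $p\to q$ whenever $f_{pq}(Y_{pq})>\hat f+\delta$. It also has arcs from every vertex to $0$, and from $K+1$ to every vertex. A set is \textit{closed} if it contains $0$, omits $K+1$, and no arc leaves it.
\end{dfn}

\begin{lem}\label{lem:closed}
Every minimizer is closed, and every closed set has excess at most $M/2$.
\end{lem}
\begin{proof}
If a minimizer contains $p$ and omits $q$, then $\min f_{pq}=\min f$. Hence $f_{pq}(Y_{pq})\le\hat f+\delta$, and there is no arc $p\to q$.

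Now let $X$ be closed, $p\in X$ and $q\notin X$. Then $f_{pq}(Y_{pq})\le\min f+2\delta$. So $Y_{pq}$ pays no penalty: it contains $p$, omits $q$, and has excess at most $2\delta$. It follows that
\begin{equation}\label{eqn:pairs}
X=\bigcup_{p\in X}\ \bigcap_{q\notin X}Y_{pq}\ .
\end{equation}
There are at most $(K+2)^2/4$ such pairs, so Eq.~\ref{eqn:sub} gives $e(X)\le M/2$.
\end{proof}

\subsection{Updating the Chain}\label{sec:update}

Tarjan's algorithm~\cite{tarjan} lists the strongly connected components of a graph so that all arcs between components point backward. It asks about each possible arc once and keeps $\calO(K)$ indices. We answer each question by running the solver, so the graph is never stored.

The component of $0$ comes first and that of $K+1$ comes last. They are different, because a closed set exists. The first component gives the new $C_0$, and the components in between give the new blocks. Every set of the new chain is closed, and every closed set is aligned with it. By Lemma~\ref{lem:closed} and Eq.~\ref{eqn:omega}, the invariant (\ref{eqn:inv}) now holds with $M$ replaced by $\min\{M/2,(N+1)\omega\}$.

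\begin{algorithm}[t]
\caption{Chain Refinement -- Polynomial Time Version}
\label{alg:poly}
\begin{algorithmic}
\Require an evaluation routine for $F$
\State $C\gets$ a maximal chain, \ $M\gets(N+1)\,\omega(C)$
\While{$\omega(C)>0$}
\State $\hat f\gets$ solver($F,C,M$) \Comment{Sec.~\ref{sec:impl}}
\State $C\gets$ components($F,C,M,\hat f$) \Comment{Sec.~\ref{sec:update}}
\State $M\gets\min\{M/2,\ (N+1)\,\omega(C)\}$
\EndWhile
\State \Return $C_0$
\end{algorithmic}
\end{algorithm}

\subsection{Time Complexity Analysis}

The method is given in Algorithm~\ref{alg:poly}. It remains to bound the number of phases independently of $R$.

\begin{thm}\label{thm:poly}
A submodular function on $N$ elements, with integer values in $[-R,R]$, can be minimized in strongly polynomial time with $\calO(N\log N+\log R)$ bits of memory.
\end{thm}
\begin{proof}
Add to $\Omega$ one element that belongs to every set and one that belongs to none. Let $w(p,q)$ be the least excess of a set that contains $p$ and omits $q$. There are at most $(N+1)^2$ such numbers. For a set $X$, let $w_X$ be the largest $w(p,q)$ with $p\in X$ and $q\notin X$. Using optimal sets in Eq.~\ref{eqn:pairs} shows that
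\[
w_X\le e(X)\le(N+1)^2w_X\ .
\]
At the start of a phase, let $X$ be the set of largest excess in the chain. Then $0<e(X)\le M\le(N+1)\omega\le(N+1)e(X)$. So $M$ lies in the interval $[w_X,(N+1)^3w_X]$, with $w_X>0$. Since $M$ is at least halved in each phase, it visits each such interval $\calO(\log N)$ times. There are therefore $\calO(N^2\log N)$ phases.

A phase calls the solver $\calO(N^2)$ times, with $D\le N$, $1/\eps=\calO(N^2)$ and $1/\kappa=\calO(N^3)$. Hence $T=\calO(N^{14}\log N)$, and the algorithm makes $\calO(N^{19}\log^2N)$ evaluations and polynomially many other operations.

The old and new chains, the search, and one call to the solver take $\calO(N\log N)$ bits and $\calO(1)$ words (Sec.~\ref{sec:store}). In every phase, $M$ is an integer of size $\calO(NR)$ divided by a power of two, and $M\ge\omega\ge1$. Thus words of $\calO(\log NR)$ bits suffice.
\end{proof}

By Lemma~\ref{lem:ext}, the same algorithm minimizes a multi-label energy with $\calO(n\ell\log(n\ell)+\log R)$ bits. This bound does not depend on the number or the order of the terms.

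\section{Efficient Algorithm}\label{sec:eff}

Algorithm~\ref{alg:poly} ignores the columns of the encoding, and its running time is a high power of $\ell$. There are three causes: the uniform tilt is weak, all pairs of nodes are tested, and a minimizer may have many breaks. We remove them in turn. For now we allow $\calO(n^2\ell)$ words, which Section~\ref{sec:digits} will reduce.

The chain now consists of labelings $x^0\le\dots\le x^K$. We put $H=\lceil\log_2(\ell+1)\rceil$ and
\[
D=3n^2\lceil\log_2N\rceil\ ,\quad\tau=\frac{M}{2n^2}\ ,\quad\delta=\frac{\tau}{2(H+2)}\ ,
\]
and maintain the following invariant.
\begin{itemize}
\item[(I1)] Every $x^k$ has excess at most $M$.
\item[(I2)] Every labeling with excess at most $\tau$ is aligned and has at most $D$ breaks.
\end{itemize}
Initially $M=2R$, and the chain adds the nodes one at a time, column after column, from bottom to top. Every labeling then has at most $2n$ breaks. Each phase will halve $M$. Once $M<1$, the labeling $x^0$ is optimal.

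\subsection{An Adaptive Tilt}

A stronger tilt is obtained by repeatedly doubling $\beta$ on the coordinates where the deficit is nearly largest.

\begin{lem}\label{lem:tilt}
In the setting of Section~\ref{sec:chain}, suppose that $\|\phi(\alpha)\|_\infty\le2^PM$ for all $\alpha$, where $P\ge1$ is an integer. Let $J=P(\lceil\log_2K\rceil+2)$. A tilt of strength $\eps/(32J)$ can be found by computing at most $J+1$ deficits.
\end{lem}
\begin{proof}
See Appendix~\ref{app:tilt}.
\end{proof}

\subsection{Efficiently Finding Implications}\label{sec:stair}

We will apply the solver inside boxes $[u,v]\subseteq[x^0,x^K]$ whose corners have excess at most $M$. Let $E'$ be the sum of $E$ and unary penalties whose total lies in $[0,4\tau]$. We extend $E'$ by Lemma~\ref{lem:ext} with $R'=2R$, and use the chain of the distinct labelings $(x^k\wedge v)\vee u$.

By Eq.~\ref{eqn:sub}, the values of $E'$ on this chain are at most $\min E+3M+4\tau\le\min E+4M$, while the extension is at least $\min E$ everywhere. The new blocks are the non-empty traces of the old ones on the box, in the same order. So an aligned labeling of the box stays aligned and gains no breaks. We run the solver with the bound $4M$, with $\eps=\delta/(4M)$ and the adaptive tilt. By (I2) and Lemma~\ref{lem:ext}, we obtain $y\in[u,v]$ such that
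\begin{equation}\label{eqn:box}
E'(y)\le E'(x)+\delta\quad\forall x\in[u,v]\text{ with }e(x)\le\tau\ .
\end{equation}
If $u=v$, we simply take $y=u$. One call with $E'=E$ on $[x^0,x^K]$ gives a value $\hat E$ with $\min E\le\hat E\le\min E+\delta$.

Now fix two variables $i,j$, possibly equal. A labeling $x$ is \textit{feasible} for the cell $(a,b)\in\calL^2$ if $x_i\ge a$ and $x_j\le b$. Let $w(a,b)$ be the least excess of a feasible labeling, and $w_{uv}(a,b)$ the least such excess in $[u,v]$. These are $\infty$ if there is none. To \textit{test} a cell in a box, we compute $y$ for
\[
E'(x)=E(x)+2\tau\bigl(\mathbf{1}[x_i<a]+\mathbf{1}[x_j>b]\bigr)\ .
\]
The test \textit{succeeds} if $E'(y)\le\hat E+\tau/2+(H+1)\delta$.

\begin{lem}\label{lem:test}
If $w_{uv}(a,b)\le\tau/2+H\delta$, the test succeeds. If it succeeds, then $y$ is feasible, $e(y)\le\tau$, and $e(y)\le w_{uv}(a,b)+\delta$.
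\end{lem}
\begin{proof}
The first claim follows from Eq.~\ref{eqn:box}. On success, $E'(y)\le\min E+\tau$, so $y$ pays no penalty and $e(y)\le\tau$. The best feasible labeling of the box then also has excess at most $\tau$, and Eq.~\ref{eqn:box} applies to it.
\end{proof}

A successful test splits the box at $y$. This lets us decide all $\ell^2$ cells at nearly the cost of one.

\begin{lem}\label{lem:stair}
We can compute a non-decreasing function $g_{ij}:\calL\to\{0,\dots,\ell\}$ such that $w(a,b)>\tau/2$ if $b<g_{ij}(a)$, and $w(a,b)\le\tau$ if $b\ge g_{ij}(a)$. This takes at most $\ell H$ tests, whose boxes have at most $NH^2$ nodes in total.
\end{lem}
\begin{proof}
We recurse on a rectangle $[a_1,a_2]\times[b_1,b_2]$ of cells together with a box $[u,v]$, starting from $\calL^2$ and $[x^0,x^K]$. Let $a$ be the middle row. A binary search with at most $H$ tests finds $b\in[b_1,b_2+1]$ with two properties: the test of $(a,b)$ succeeded unless $b=b_2+1$, and the test of $(a,b-1)$ failed unless $b=b_1$. This does not require the outcomes to be monotone. We set $g_{ij}(a)=b$. Let $y$ be the labeling found for $(a,b)$, or $v$ if $b=b_2+1$. We recurse on
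\begin{align*}
&[a_1,a-1]\times[b_1,b-1]&&\text{with the box }[u,y]\ ,\\
&[a+1,a_2]\times[b,b_2]&&\text{with the box }[y,v]\ .
\end{align*}
If a rectangle has no columns, all its rows receive the value $b_1$. The function $g_{ij}$ is clearly non-decreasing, and all corners have excess at most $M$.

We claim that, at depth $d$, every cell of the rectangle with $w\le\tau/2$ has $w_{uv}\le\tau/2+d\delta$. For $d=0$ this follows from (I2). If $b=b_2+1$, the first child keeps the box and the second has no cells. Otherwise, let $x\in[u,v]$ be feasible for a cell $(a',b')$ of the first child. Then $x\wedge y\in[u,y]$ is feasible for $(a',b')$, and $x\vee y\in[u,v]$ is feasible for $(a,b)$. By submodularity and Lemma~\ref{lem:test},
\[
E(x\wedge y)\le E(x)+E(y)-E(x\vee y)\le E(x)+\delta\ .
\]
For the second child, the roles of $x\wedge y$ and $x\vee y$ are exchanged. This proves the claim.

The depth is less than $H$. Hence a failed test shows that $w>\tau/2$ at its cell, and a successful one shows that $w\le\tau$. Recall that $w$ is non-decreasing in $a$ and non-increasing in $b$. By induction, in the rows of any rectangle, the cells before column $b_1$ have $w>\tau/2$ and the cells after column $b_2$ have $w\le\tau$. The stated property of $g_{ij}$ follows.

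Finally, each row is the middle row at most once, and the boxes at a given depth have disjoint sets of nodes.
\end{proof}

Let $\calD$ be the set of labelings $x$ with $x_j\ge g_{ij}(x_i)$ for all $i,j\in\calV$.

\begin{lem}\label{lem:lattice}
Every labeling with excess at most $\tau/2$ lies in $\calD$, and every labeling in $\calD$ has excess at most $M/2$.
\end{lem}
\begin{proof}
A labeling $x$ is feasible for the cell $(x_i,x_j)$, which gives the first claim. If $x\in\calD$, there are labelings $y^{ij}$ of excess at most $\tau$ with $y^{ij}_i\ge x_i$ and $y^{ij}_j\le x_j$. Then $x=\bigvee_i\bigwedge_jy^{ij}$, so $e(x)\le n^2\tau=M/2$.
\end{proof}

\subsection{Ordering the Blocks}\label{sec:order}

Identify all the $U_{i:0}$ with one new node \textit{in}, and all the $U_{i:\ell}$ with one new node \textit{out}. Consider the graph with the $\calO(n^2\ell)$ arcs
\[
U_{i:a+1}\to U_{i:a}\ ,\qquad U_{i:a}\to U_{j:g_{ij}(a)}\ ,
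\]
for $i,j\in\calV$ and $a\in\calL$. Since each $g_{ij}$ is non-decreasing, the labelings of $\calD$ correspond exactly to the sets that contain \textit{in}, omit \textit{out}, and have no leaving arc.

Every node reaches \textit{in} and is reached from \textit{out}. The component of \textit{in} gives the new $x^0$. The other strongly connected components, except that of \textit{out}, are the new blocks, and they form an acyclic graph. We assign each block to one of the columns that it meets. Of two blocks assigned to the same column, one reaches the other.

Any topological order of the blocks would give a valid chain, but a careless one could create about $\ell$ breaks. The next lemma avoids this.

\begin{lem}\label{lem:order}
Consider an acyclic graph with $K\ge1$ vertices and $m$ arcs. Suppose that its vertices are partitioned into $n$ tracks, each totally ordered by reachability. In time $\calO((K+m)\log2K)$ and with $\calO(K+m)$ words, we can order the vertices so that all arcs point backward and every set with no leaving arc has at most $n+2n^2\lceil\log_2K\rceil$ breaks.
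\end{lem}
\begin{proof}
See Appendix~\ref{app:order}.
\end{proof}

With this order, all labelings of the new chain lie in $\calD$, and every labeling of $\calD$ is aligned and has at most $D$ breaks. By Lemma~\ref{lem:lattice}, (I1) and (I2) hold with $M/2$ in place of $M$.

\begin{algorithm}[t]
\caption{Chain Refinement -- Efficient Version}
\label{alg:eff}
\begin{algorithmic}
\Require an evaluation routine for $E$, and the bound $R$
\State $C\gets$ the column-by-column chain, \ $M\gets2R$
\While{$M\ge1$}
\State $\hat E\gets$ solver($E,C,M$) \Comment{Eq.~\ref{eqn:box}}
\ForAll{$i,j\in\calV$}
\State $g_{ij}\gets$ staircase($i,j,C,M,\hat E$) \Comment{Sec.~\ref{sec:stair}}
\EndFor
\State $C\gets$ order\_blocks($g$) \Comment{Sec.~\ref{sec:order}}
\State $M\gets M/2$
\EndWhile
\State \Return $x^0$
\end{algorithmic}
\end{algorithm}

\subsection{Summary}

Algorithm~\ref{alg:eff} collects these steps.

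\begin{thm}\label{thm:eff}
A multi-label submodular energy can be minimized with $\tO(n^{19}\ell)$ evaluations, $\tO(n^{20}\ell)$ other operations and $\calO(n^2\ell)$ words.
\end{thm}
\begin{proof}
There are $\calO(\log R)$ phases, and $M\ge1$ in each. The extensions given to the solver have values of size $\calO(NR)$, so their deficits are $\calO(N^2R)$. Lemma~\ref{lem:tilt} thus applies with $J=\tO(1)$. The numbers $D$, $1/\eps$ and $1/\kappa$ are all $\tO(n^2)$, whence $T=\tO(n^{16})$.

A test in a box with $N'$ nodes takes $\tO((N'+1)T)$ evaluations. Within a greedy ordering the labeling is updated block by block, so the other work is $\tO(n(N'+1)T)$. By Lemma~\ref{lem:stair}, the $n^2$ functions $g_{ij}$ cost $\tO(n^2NT)$ evaluations in total. Storing them and their graph takes $\calO(n^2\ell)$ words, which dominates the solver and the recursion stack.
\end{proof}

Integrality served only to stop the algorithm and to bound the word length. With exact real arithmetic, we may instead stop when $M$ reaches a prescribed accuracy.

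\begin{cor}\label{cor:cont}
Let $E$ be submodular on $[0,1]^n$ and $G$-Lipschitz in the maximum norm, and let $0<\sigma\le G$. A point with value at most $\min E+\sigma$ can be found with $(G/\sigma)\cdot\mathrm{poly}(n,\log(2G/\sigma))$ evaluations.
\end{cor}
\begin{proof}
Subtract $E(0)$ and rescale so that $\sigma=2$. Restricting $E$ to a uniform grid with $\ell=\lceil G/\sigma\rceil+1$ points per variable raises its minimum by at most $1$. Algorithm~\ref{alg:eff} with $R=\lceil G\rceil$ then finds a grid point of excess less than $1$.
\end{proof}

For a single variable, $\Omega(G/\sigma)$ evaluations are needed to find a hidden dip of depth $2\sigma$. The exponent of $1/\sigma$ is therefore optimal.

\section{Memory Sublinear in the Number of Labels}\label{sec:digits}

Both algorithms so far store something for every label. Since they need nothing but evaluations, we can avoid this by letting them call themselves.

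\begin{lem}\label{lem:digits}
Suppose that submodular energies with $n$ variables, $b\ge2$ labels and values in $[-R,R]$ can be minimized with $Q\ge2$ operations and $S$ bits, where $S$ includes room for a query and its answer. Then those with $\ell\le b^h$ labels can be minimized with $\calO(nh\,Q^h)$ operations and $\calO(hS)$ bits.
\end{lem}
\begin{proof}
We may assume that $\ell=b^h$, by treating larger labels as $\ell-1$. This preserves submodularity. For $0\le d\le h$ and $y\in\{0,\dots,b^d-1\}^n$, let
\[
E_d(y)=\min\{E(x)\mid\lfloor x_i/b^{h-d}\rfloor=y_i\ \ \forall i\}\ .
\]
Truncating digits commutes with $\wedge$ and $\vee$. Hence, if $x$ and $x'$ attain $E_d(y)$ and $E_d(y')$, then $x\wedge x'$ and $x\vee x'$ are admissible for $y\wedge y'$ and $y\vee y'$. So $E_d$ is submodular, and its values lie in $[-R,R]$. Moreover $E_h=E$, and
\[
E_d(y)=\min\{E_{d+1}(by+u)\mid u\in\{0,\dots,b-1\}^n\}\ .
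\]
We evaluate $E_d(y)$ by running the given algorithm on this energy in $u$, answering its queries recursively. At most $h$ runs are active at once, and each holds one digit of every label. One run for each of $d=0,\dots,h-1$ fixes the digits of a minimizer, starting from the most significant. In total there are $\calO(Q^h)$ operations within the runs and $\calO(Q^h)$ evaluations of $E$. Assembling a labeling from its digits takes $\calO(nh)$ operations.
\end{proof}

\begin{thm}\label{thm:fast}
For every fixed $\gamma\in(0,1]$, a multi-label submodular energy can be minimized with $\ell\cdot(n\log(\ell R))^{\calO(1/\gamma)}$ operations and $\calO(n\ell^{\gamma})$ words.
\end{thm}
\begin{proof}
Take $h=\lceil2/\gamma\rceil$ and $b=\lceil\ell^{1/h}\rceil$, so that $b^h\le2^h\ell$ and $b^2\le4\ell^{\gamma}$. If $b\ge n$, apply Lemma~\ref{lem:digits} to Theorem~\ref{thm:eff}. Then $Q=b\cdot(n\log(\ell R))^{\calO(1)}$, and each level uses $\calO(n^2b)=\calO(nb^2)$ words. If $b<n$, apply it to Theorem~\ref{thm:poly}, through Lemma~\ref{lem:ext}. Then $Q=n^{\calO(1)}$, and each level uses $\calO(nb)$ words.
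\end{proof}

\begin{thm}\label{thm:small}
For every fixed $\gamma\in(0,1]$, a multi-label submodular energy can be minimized with $(n\ell)^{\calO(1/\gamma)}$ operations and $\calO((n^{1+\gamma}+\log R)\log\ell)$ bits. It can also be minimized with $n^{\calO(\log\ell)}$ operations and $\calO((n\log n+\log R)\log\ell)$ bits.
\end{thm}
\begin{proof}
Theorem~\ref{thm:poly} and Lemma~\ref{lem:ext} give $Q=(nb)^{\calO(1)}$ and $S=\calO(nb\log(nb)+\log R)$. Apply Lemma~\ref{lem:digits} with $h=\lceil\log_b\ell\rceil=\calO(\log\ell)$. For the first claim, take $b=\lceil n^{\gamma/2}\rceil$. Then $h\log(nb)=\calO(\log(n\ell)/\gamma)$ and $nb\log(nb)=\calO(n^{1+\gamma})$. For the second, take $b=2$.
\end{proof}

\section{Related Work}\label{sec:rel}

Earlier exact methods either exploit a graph or treat the energy as a black box. We review both kinds, and then discuss the study of memory in convex optimization.

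\subsection{Max-flow-based Methods}

Pairwise submodular energies reduce to a minimum cut~\cite{ishikawa,schlesinger}. Almost-linear time max-flow~\cite{chen} solves this in $(|\calE|\ell^2)^{1+o(1)}$ time for polynomially bounded values, but stores the whole graph. MEMF~\cite{memf} reduces the storage to $\calO(|\calE|\ell)$, which is also the size of the messages in message passing. For sums of set functions with small supports, Axiotis et al.~\cite{axiotis} use repeated max-flow computations on graphs that approximate the terms. They rely on the approximation by directed cuts of Devanur et al.~\cite{devanur}, which is the source of the decomposition in Eq.~\ref{eqn:pairs} and Lemma~\ref{lem:lattice}. By contrast, our memory does not depend on the terms at all.

\subsection{Evaluation-based Methods}

Polynomial time algorithms for submodular set functions either use ellipsoids or cutting planes~\cite{gls,lsw}, or maintain a combination of up to $N$ greedy vectors~\cite{schrijver,iff,orlin}. The fastest strongly polynomial one that we know of, by Ene and Nguyen~\cite{ene}, makes $\calO(N^2\log N)$ evaluations. All of them use at least quadratic memory, and on the Ishikawa encoding their bounds are at least quadratic in $\ell$. Subgradient methods~\cite{clsw,als} need little memory, but their time is polynomial in $R$.

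The closest work to Section~\ref{sec:poly} is that of Dadush, V\'egh and Zambelli~\cite{dvz}, who turn an approximate solver into a strongly polynomial one. Like~\cite{iff}, they accumulate implications and contract cycles, and we borrow this framework. They store the implications, which are needed to keep the function well scaled. Theorem~\ref{thm:core} shows that one chain can serve this purpose instead. The one-sided bound on prefix sums of greedy vectors also appears in~\cite{ene}, where it is used to extract new implications.

For a fixed number of variables, Aggarwal and Park~\cite{park} minimize submodular arrays in time $\ell(\log\ell)^{\calO(n)}$. Their divide and conquer rests on the monotonicity of minimizers~\cite{topkis}, as does Lemma~\ref{lem:stair}. Theorem~\ref{thm:eff} makes the dependence on $n$ polynomial, at the price of powers of $\log R$. For continuous functions, the bounds of Bach~\cite{bach} and of Axelrod, Liu and Sidford~\cite{als} grow as $\sigma^{-3}$ and $\sigma^{-6}$, and cutting planes on a grid give $\sigma^{-2}$. Corollary~\ref{cor:cont} gives $\sigma^{-1}$ up to logarithms, although with a worse dependence on $n$.

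\subsection{Convex Optimization with Limited Memory}

Woodworth and Srebro~\cite{woodworth} asked how memory trades against queries in convex optimization, and several lower bounds followed~\cite{marsden,blanchard,menart}. In particular, for finding a point in a convex set from a separation oracle, deterministic algorithms with strongly subquadratic memory cannot in general depend only logarithmically on the accuracy~\cite{blanchard}. Theorem~\ref{thm:poly} shows that submodular functions escape this obstacle. Saving memory by nested partial minimization was proposed in~\cite{bzj}, where the recursion is on groups of coordinates. Lemma~\ref{lem:digits} applies the same principle to digits, using the classical fact that partial minimization preserves submodularity~\cite{topkis}.

\section{Conclusion}

We have shown that exact submodular minimization is possible in strongly polynomial time with little more memory than its output. For multi-label energies of any order, the time can instead be made nearly linear in the number of labels, with memory that grows as an arbitrarily small power of that number. Three questions remain open: whether the degree in $n$ can be made practical, whether the factor $n^{\gamma}$ in Theorem~\ref{thm:small} can be removed in polynomial time, and whether the dependence on $R$ can be removed from Theorem~\ref{thm:eff}.

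\appendices

\section{Proof of Lemma~\ref{lem:tilt}}\label{app:tilt}

We first show that raising $\alpha$ never raises the deficit.

\begin{lem}\label{lem:mono}
If $\alpha'\ge\alpha$, then $\phi(\alpha')\le\phi(\alpha)$.
\end{lem}
\begin{proof}
Call a pair $p<q$ \textit{inverted} in an ordering if $q$ precedes $p$. In $\pi(\alpha)$ this happens exactly when $\sum_{p\le k<q}\alpha_k<0$. So every pair inverted in $\pi(\alpha')$ is inverted in $\pi(\alpha)$.

Consider any ordering $\pi\ne\pi(\alpha')$ whose inverted pairs include those of $\pi(\alpha')$. It has two adjacent elements that $\pi(\alpha')$ orders the other way. They must form a pair $p<q$ that is inverted in $\pi$ only. Swapping them removes this inversion and changes no other. By submodularity, the swap raises $s_p$ by some $d\ge0$ and lowers $s_q$ by $d$, so no prefix sum $s([k])$ decreases. Repeated swaps lead from $\pi(\alpha)$ to $\pi(\alpha')$.
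\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
The procedure resembles the doubling steps used for positive linear programs~\cite{luby}. Let $\eta=\eps/8$, and start with $\beta_k=\eta/(2K)$ for all $k$. At each step, compute $\phi=\phi(\alpha+\beta)$ and
\[
Z=\{k\mid\phi_k>\|\phi\|_\infty/2\}\ .
\]
Stop if $\|\phi\|_\infty\le M$, or if $\sum_{k\in Z}\beta_k\ge\eta/(2J)$. Otherwise, double $\beta_k$ for every $k\in Z$. When the second condition stops the procedure, we have
\[
\ip{\phi}{\beta}\ge\frac{\eta}{4J}\|\phi\|_\infty=\frac{\eps}{32J}\|\phi\|_\infty\ .
\]

Let $r=\lceil\log_2K\rceil+2$. We claim that any $r$ consecutive doubling steps at least halve $\|\phi\|_\infty$. Suppose that the norm is $\mu$ before these steps, and that $\phi_k>\mu/2$ after them. By Lemma~\ref{lem:mono}, the norm is at most $\mu$ and $\phi_k>\mu/2$ throughout. So $k\in Z$ at each of the steps. Before the last one, $\beta_k\ge2^{r-1}\eta/(2K)\ge\eta$, and the procedure would have stopped. This proves the claim.

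There are therefore at most $Pr=J$ doubling steps. Each adds less than $\eta/(2J)$ to $\|\beta\|_1$, which starts at $\eta/2$. Hence $\|\beta\|_1\le\eta$.
\end{proof}

\section{Proof of Lemma~\ref{lem:order}}\label{app:order}

\begin{proof}
We order a set $S$ of vertices recursively, starting with the set of all vertices. Call the non-empty intersections of $S$ with the tracks its \textit{pieces}. In the subgraph induced by $S$, contract each piece and compute the strongly connected components. This divides $S$ into at most $n$ \textit{groups}, each a union of pieces. List the groups so that the arcs between them point backward. Divide each group of two or more vertices into two halves, along any order in which its arcs point backward. Then order each half recursively, and place the first half before the second.

By induction, all arcs point backward in the final order. Groups of two or more vertices occur at no more than $\lceil\log_2K\rceil$ depths, and each depth takes linear time. This gives the bounds on time and memory.

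Let $X$ be a set with no leaving arc. Say that a set is \textit{cut} if it meets both $X$ and its complement. We claim that a cut group contains a cut piece. Otherwise, each of its pieces lies inside or outside $X$, and both kinds occur. Since the contracted group is strongly connected, some arc then leads from a piece inside $X$ to a piece outside, which is impossible.

The final order lists each track according to reachability, and $X$ meets each track in an initial segment. The groups at one depth are disjoint intervals of the final order. Their pieces on a given track are therefore disjoint intervals of that track, and at most one of them is cut. Hence there are at most $n$ cut groups at each depth, and at most $n\lceil\log_2K\rceil$ in total.

Each group has at most $2n$ child groups. The uncut groups that are at the top level, or are children of a cut group, partition the final order into at most $n+2n^2\lceil\log_2K\rceil$ intervals. Each interval lies inside or outside $X$, so a break can occur only at the end of one.
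\end{proof}

\end{document}
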